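# Exact Worst-Case Tails Beyond Sub-Gaussianity: Optimal Constants for Sub-Weibull Sums and Martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchibhotla and Chakrabortty bounded the tail of a sum of independent sub-Weibull variables using their Orlicz norms and variances. We determine the best bound that this information allows. For every tail index $\alpha>0$ and arbitrary individual variances and norms, we identify the worst-case quantile of level $e^{-t}$ up to a factor $1+o(1)$ as $t\to\infty$ and an additive term that does not depend on $t$. The convergence is uniform in the sample size, the variances and the norms. For $\alpha<1$, the answer is the best division of $t$ between a Bennett term and one large summand. A second theorem gives the worst case for every $t\ge1$, up to explicit absolute constants. The upper bounds hold for running maxima of martingales, and the lower bounds use independent variables. As an application, we find the largest expected maximum norm of a sum of marginally sub-Weibull vectors, in order for all parameter values and with its exact constant as the dimension grows.

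## 1 Introduction and Motivation

To control $q$ averages simultaneously, one needs their quantiles at level $e^{-t}$ with $t\approx\log q$. In regression and covariance estimation the summands are products, and often have no moment generating function. Kuchibhotla and Chakrabortty (2022), cited below as [KC], developed inequalities for this situation. For independent centered $X_i$ with $\|X_i\|_{\psi_\alpha}\le K_i$ and total variance $v$, their Theorem 3.1 and Theorems 3.2–3.3 bound the quantile of the sum by, respectively,

$$C_\alpha\big(\|(K_i)\|_2\sqrt t+\|(K_i)\|_{\beta}\,t^{1/\alpha}\big)\quad\text{and}\quad C\sqrt{vt}+C_\alpha\max_iK_i\,(\log 2n)^{1/\alpha}t^{1/\alpha^*}.\tag{1.1}$$

Here $\alpha^*=\min\{\alpha,1\}$, and $\beta$ is $\infty$ for $\alpha\le1$ and $\alpha/(\alpha-1)$ otherwise. Two examples show why one may want more.

- Thresholds and penalty levels are read off from such bounds, and so they inherit any loss in the constants.
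- In a kernel average with varying bandwidths, the ratio of standard deviation to Orlicz norm is small and changes between summands. Neither bound in (1.1) uses the individual ratios.

Several refinements are available. Zhang and Wei (2022) and, for $\alpha=1$, Pinelis (2022) reduced the constants. Bong and Kuchibhotla (2023) found the correct order when only the norms are given, and asked for lower bounds under an additional variance constraint. Koltchinskii (2011) obtained, for $\alpha\ge1$, a linear term involving the logarithm of the ratio of norm to standard deviation. Kroshnin and Suvorikova (2024) proved a Bennett-type version for all $\alpha$ and for matrix martingales, with the sharp Gaussian term $\sqrt{2vt}$. For $\alpha\ge1$, Shen and Lv (2026) joined a Gaussian zone governed by the variance to the correct Weibull tail. Chang (2026) improved the maximal inequality of [KC], and matched it from below up to constants when the variance is large enough.

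To our knowledge, the worst case was not known in order for general variances and norms, nor with its leading constant across the different tail regimes.

### 1.1 Our Contributions

**Exact constants.** Theorem 3.1 gives upper and lower bounds with the same leading term, for all $\alpha>0$ and all variances and norms. Corollaries 3.1 and 3.2 evaluate this term in the two settings of (1.1).

**All confidence levels.** Theorem 3.2 and Corollary 3.3 give matching bounds for every $t\ge1$. This answers the question of Bong and Kuchibhotla.

**Maxima.** Theorem 4.1 is the optimal form of the maximal inequality implied by [KC, Theorem 3.4]. Its order is determined without the variance restrictions of Chang (2026).

### 1.2 Organization

Section 2 formulates the extremal problem. Section 3 states the tail bounds, Section 4 treats maxima, and Section 5 lists remaining questions. All proofs are in Appendices A–C.

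## 2 Sub-Weibull Profiles and Worst-Case Quantiles

Fix $\alpha>0$. Let $\mathcal P(\sigma,K)$ be the class of laws of variables $X$ with

$$\mathbb EX=0,\qquad \mathbb EX^2\le\sigma^2,\qquad \mathbb E\exp(|X/K|^\alpha)\le2 .$$

The last condition means $\|X\|_{\psi_\alpha}\le K$. Let $\kappa_\alpha$ be the supremum of $\mathbb EX^2$ over $\mathcal P(\infty,1)$. Without loss of generality, we always assume $0<\sigma^2\le\kappa_\alpha K^2$. For $\alpha\le1$,

$$\kappa_\alpha=\max_{u>0}\frac{u^2}{e^{u^\alpha}-1}.$$

Indeed, "$\le$" is immediate. The maximizer $u$ exceeds 1, so a symmetric law on $\{0,\pm u\}$ gives equality.

**Definition 2.1 (Admissible Sequences).** A *profile* is a list $(\sigma_i,K_i)_{i\le n}$. An adapted sequence $X_1,\dots,X_n$ is *admissible* if the conditional law of each $X_i$ given $\mathcal F_{i-1}$ lies in $\mathcal P_i:=\mathcal P(\sigma_i,K_i)$ almost surely. We write $S_k=X_1+\dots+X_k$. Deterministic weights can be absorbed into the profile.

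**Definition 2.2 (Worst-Case Quantiles).** For $t>0$, set

$$Q^{\rm ind}(t)=\sup\{z:\ \mathbb P(S_n\ge z)\ge e^{-t}\text{ for some independent admissible sequence}\},$$

$$Q^{\rm mg}(t)=\sup\{z:\ \mathbb P(\max\nolimits_{k}S_k\ge z)\ge e^{-t}\text{ for some admissible sequence}\}.$$

Clearly $0\le Q^{\rm ind}\le Q^{\rm mg}$.

Let $\phi(z)=e^z-1-z$ and $\Lambda_X(\lambda)=\log\mathbb Ee^{\lambda X}$. To a pair $(\sigma,K)$ we attach

$$\ell=\log(e+K^2/\sigma^2),\qquad b=K\ell^{1/\alpha},\qquad p(u)=\min\{\sigma^2/u^2,\ e^{-(u/K)^\alpha}\},$$

$$G(\lambda)=\frac{\sigma^2}{b^2}\phi(\lambda b),\qquad L(\lambda)=\sup_{X\in\mathcal P(\sigma,K)}\Lambda_X(\lambda),$$

with $p(0)=1$. The scale $b$ goes back to Koltchinskii (2011), and $G$ is Bennett's bound on $\Lambda_X$ for variables bounded by $b$. A subscript $i$ refers to $(\sigma_i,K_i)$. We put $v=\sum_i\sigma_i^2$, $K_*=\max_iK_i$ and $b_*=\max_ib_i$. For $F:(0,\infty)\to[0,\infty]$, the Chernoff quantile of $F$ is

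$$F^\dagger(r)=\inf_{\lambda>0}\frac{r+F(\lambda)}{\lambda}.$$

## 3 Tails of Sums and Martingales

Let $B=(\sum_iG_i)^\dagger$, and define

$$D(t)=\begin{cases}\displaystyle\max_{0\le s\le t}\big\{K_*s^{1/\alpha}+B(t-s)\big\},&\alpha<1,\\[2mm] \big(\sum_iL_i\big)^\dagger(t),&\alpha\ge1.\end{cases}$$

**Theorem 3.1 (The Worst Case with Exact Constants).** *For every $\alpha>0$ and $\varepsilon\in(0,1)$ there is $C=C(\alpha,\varepsilon)$ such that, for every $n$, every profile and every $t\ge C$,*

$$(1-\varepsilon)D(t)-Cb_*\ \le\ Q^{\rm ind}(t)\ \le\ Q^{\rm mg}(t)\ \le\ (1+\varepsilon)D(t)+Cb_*.\tag{3.1}$$

*If $\alpha\ge1$, then also $Q^{\rm mg}(t)\le D(t)$ for all $t>0$.*

**Remark 3.1** (Relation to Large Deviations). For i.i.d. variables with one fixed Weibull-like law, the competition between a Gaussian deviation and one large summand is classical; see Nagaev (1969) and Brosset et al. (2020). For $\alpha\ge1$, the upper bound is Chernoff's, and its sharpness for one fixed law is Cramér's theorem. In Theorem 3.1 the laws may all differ, the ratios $\sigma_i/K_i$ may be arbitrarily small, and $n$ is unrelated to $t$. This is why a Bennett term replaces the Gaussian one. ⋄

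**Remark 3.2** (The Additive Term). The term $Cb_*$ cannot be dropped from the lower bound. For $n=K=1$, $t=\ell/2$ and $\sigma\to0$, Chebyshev's inequality gives $Q^{\rm ind}(t)\to0$, while $D(t)$ has order $b$. Theorem 3.2 covers this zone too. ⋄

Suppose first that only the Orlicz norms are known.

**Corollary 3.1 (Bounds Using Only the Norms).** *Let $\alpha<1$ and $\sigma_i^2=\kappa_\alpha K_i^2$. As $t\to\infty$, uniformly in $n$ and $(K_i)$, both worst-case quantiles equal*

$$(1+o(1))\max_{0\le s\le t}\Big\{\|(K_i)\|_\infty\,s^{1/\alpha}+\|(K_i)\|_2\sqrt{2\kappa_\alpha(t-s)}\Big\}.$$

The asymptotically best coefficients in the first bound of (1.1) are therefore $\sqrt{2\kappa_\alpha}$ and $1$. At $\alpha=1/2$ the former is about $3.09$. The corresponding coefficient in [KC, Theorem 3.1], valid for all $t$, exceeds $3\times10^4$. Even with the best coefficients, adding the two terms loses a constant factor when they are comparable.

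**Common profiles.** Call a profile *common* if $(\sigma_i,K_i)=(\sigma,K)$ for all $i$. For such profiles, every upper bound in this paper holds for all martingale differences satisfying

$$\sum_i\mathbb E[X_i^2\mid\mathcal F_{i-1}]\le n\sigma^2,\qquad\sum_i\mathbb E[e^{|X_i/K|^\alpha}\mid\mathcal F_{i-1}]\le2n\qquad\text{a.s.}\tag{3.2}$$

This includes the setting of [KC, Theorems 3.2–3.3].

**Corollary 3.2 (Bounds Using the Variance).** *For a common profile, with $h(z)=(1+z)\log(1+z)-z$,*

$$B(r)=\frac vb\,h^{-1}\Big(\frac{b^2r}{v}\Big).$$

*This makes $D$ explicit for $\alpha<1$. For $\alpha\ge1$, after enlarging $C$, (3.1) holds with $B(t)$ in place of $D(t)$ whenever $C\le t\le n/C$.*

Thus, for $t=o(n)$, the worst case is given by Bennett's inequality for variables bounded by $b$, combined with one large summand if $\alpha<1$.

**Bounds at every confidence level.** Given $t\ge1$, put

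$$a_i(x)=\max_{0\le s\le1}p_i(sx)\,(\cosh(ts)-1).$$

Call $x>0$ *feasible* if

$$\sum_ip_i(x)\le e^{-t}\qquad\text{and}\qquad\sum_i\log(1+a_i(x))\le t.\tag{3.3}$$

Both sums are nonincreasing in $x$. Let $U(t)\in(0,\infty)$ be the infimum of the feasible values.

**Theorem 3.2 (The Worst Case with Absolute Constants).** *For every $\alpha>0$, every profile and every $t\ge1$, all admissible sequences satisfy*

$$\mathbb P\big(\max\nolimits_kS_k\ge6U(t)\big)\le3e^{-t}.$$

*Moreover, some independent admissible sequence satisfies $\mathbb P(S_n\ge U(t)/9)\ge e^{-t}/8$.*

The functional $U$ is a worst-case analogue of the tail formula of Hitczenko and Montgomery-Smith (2001) for a given independent sequence; see also Latała (1997). Our lower bound follows their truncation and iteration method.

For a common profile, define

$$R(t)=\begin{cases}\sqrt{vt}+\dfrac{bt}{\log(e+tb^2/v)}+Kt^{1/\alpha},&t\le n\ell,\\[3mm] Kn^{(1-1/\alpha)_+}\,t^{1/\alpha},&t>n\ell.\end{cases}$$

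We write $\asymp_\alpha$ for equality up to factors depending only on $\alpha$.

**Corollary 3.3 (Closed Form).** *For every common profile and $t\ge1$, $\;U(t)\asymp_\alpha\min\{\sqrt{ve^t},\,R(t)\}$.*

**Remark 3.3** (Comparison with Existing Bounds). Much of the upper half of Corollary 3.3 can be read off from Kroshnin and Suvorikova (2024). Its point is the matching lower half. For unequal summands, Theorem 3.2 can be smaller by an unbounded factor than any bound that uses the variances only through $v$. Take $\alpha=1$, one summand with $K_1=1$ and $\sigma_1^2=e^{-t}$, and $\lceil t\rceil$ others with $K_i=t^{-1/2}$ and maximal variance. The worst-case quantile has order $\sqrt t$. A different division of the same total variance produces order $t$. ⋄

## 4 Application in High Dimensional Statistics: Maxima of Sums

Let $\mathcal E$ be the supremum of $\mathbb E\|\sum_{i\le n}X_i\|_\infty$ over independent centered vectors in $\mathbb R^q$ with

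$$\max_{i,j}\|X_i(j)\|_{\psi_\alpha}\le K,\qquad\max_j\frac1n\sum_i\mathbb EX_i(j)^2\le\sigma^2 .$$

This is the class of [KC, Theorem 3.4] and the marginal class of Chang (2026). Below, $D$ and $R$ refer to the common profile $(\sigma,K)$.

**Theorem 4.1 (Optimal Maximal Inequality).**

*(a) For all $n,q,\sigma,K$, $\;\mathcal E\asymp_\alpha\min\{\sqrt{vq},\,R(\log(eq))\}$.*

*(b) For fixed $\alpha$, $\;\mathcal E/D(\log q)\to1$ along any sequence of parameters with $q\to\infty$ and $D(\log q)/b\to\infty$.*

**Remark 4.1** (Where the Gaussian Constant Fails). Fix $\alpha<1$, $\sigma$ and $K$, and let $q\to\infty$. By part (b) and (A.5) below, $\mathcal E\sim\sigma\sqrt{2n\log q}$ if and only if

$$\limsup\frac{K(\log q)^{1/\alpha-1/2}}{\sigma\sqrt{2n}}\le\min_{0<w\le1}\frac{1-\sqrt{1-w}}{w^{1/\alpha}}.$$

This locates the dimension beyond which Gaussian thresholds are too small in the worst case. ⋄

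## 5 Conclusions and Future Work

We have found the leading term of the best tail bound based on variances and sub-Weibull norms. It is the same for martingales as for independent sums. We have not computed $C(\alpha,\varepsilon)$, and when $D(t)=O(b_*)$ we obtain only the order of the quantile. For $\alpha\ge1$, outside the range of Corollary 3.2, evaluating $D$ requires solving the one-variable moment problems that define the $L_i$. Exact constants for matrices and for suprema of empirical processes are natural next questions.

## Appendix A: Auxiliary Results

Throughout, $0<\varepsilon<1/4$, and constants never depend on $n$, $t$ or the profile. Let $T(u)$ be the law with mass $p(u)/2$ at each of $\pm u$ and the rest at $0$. It belongs to $\mathcal P(\sigma,K)$.

We have $\ell\ge1$ and $e^{-\ell}\le\sigma^2/K^2\le(1+e\kappa_\alpha)e^{-\ell}$. Hence, for any $c,\delta>0$, there is $A$ with

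$$u^2e^{-c(u/K)^\alpha}\le\delta\sigma^2\qquad(u\ge Ab).\tag{A.1}$$

In particular, for suitable $A_0=A_0(\alpha)$ and $A=A(\alpha,\varepsilon,\delta)$,

$$p(u)=e^{-(u/K)^\alpha}\qquad(u\ge A_0b),\tag{A.2}$$

$$\mathbb E\big[X^2e^{(1-\varepsilon)|X/K|^\alpha};\,|X|>Ab\big]\le\delta\sigma^2\qquad(X\in\mathcal P(\sigma,K)).\tag{A.3}$$

Since $F^\dagger(cr)\le cF^\dagger(r)$ for $c\ge1$,

$$D(t)\le D(ct)\le c^{1/\alpha^*}D(t)\qquad(c\ge1).\tag{A.4}$$

The bounds $\phi(z)\ge z^2/2$ for $z\ge0$ and $\phi(z)\le z^2/(2-2z/3)$ for $0\le z<3$ give

$$\sqrt{2vr}\le B(r)\le\sqrt{2vr}+b_*r/3.\tag{A.5}$$

We often use that $F(\lambda)/\lambda$ is nondecreasing when $F$ is convex and $F(0)=0$.

We also use the Kneser–Fan minimax theorem (Sion, 1958, Section 4). Let $M$ be compact and convex, and let $N$ be convex. If $H:M\times N\to\mathbb R$ is concave and upper semicontinuous in its first argument and convex in its second, then $\max_M\inf_NH=\inf_N\max_MH$.

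**Lemma A.1 (Supermartingale Bound).** *Suppose $e^{f_i(z)}\le1+c_iz+g_i(z)$ for all $z$, where $g_i\ge0$ and $\mathbb Eg_i(X)\le m_i$ for all $X\in\mathcal P_i$. Then every admissible sequence satisfies*

$$\mathbb P\Big(\max_k\sum_{i\le k}f_i(X_i)\ge r+\sum_{i\le n}\log(1+m_i)\Big)\le e^{-r}.$$

*For a common profile, with $f_i,g_i,m_i$ independent of $i$, condition (3.2) suffices.*

*Proof.* Let $\xi_i=\mathbb E[g_i(X_i)\mid\mathcal F_{i-1}]\in[0,m_i]$. Apply Ville's inequality to the nonnegative supermartingale $\prod_{i\le k}e^{f_i(X_i)}/(1+\xi_i)$. Under (3.2), the average of the $n$ conditional laws lies in $\mathcal P(\sigma,K)$. Hence $\sum_i\xi_i\le nm_1$, and Jensen's inequality gives $\sum_i\log(1+\xi_i)\le n\log(1+m_1)$. ∎

The next lemma is a finite-sample form of Cramér's tilting argument.

**Lemma A.2 (Converse to Chernoff's Bound).** *Let $W$ be a finite sum of independent, centered, square integrable variables $Y_i\le m$, where $m>0$. If $r\ge\varepsilon^{-3}$, then*

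$$\mathbb P\big(W\ge(1-\varepsilon)\Lambda_W^\dagger(r)-\varepsilon^{-2}m\big)\ge\exp\Big(-\frac{r+1}{1-\varepsilon}\Big).$$

*Proof.* Put $w=\Lambda_W^\dagger(r)$. If the infimum is not attained, it is the limit as $\lambda\to\infty$, so $w=\operatorname{ess\,sup}W$. Since $\mathbb Ee^{\lambda(W-w)}\ge e^{-r}$ for all $\lambda>0$, we get $\mathbb P(W=w)\ge e^{-r}$.

Otherwise, let $\lambda$ be a minimizer, and let $\mathbb P_\lambda$ have density $e^{\lambda W-\Lambda_W(\lambda)}$. Then $\mathbb E_\lambda W=w$, the relative entropy of $\mathbb P_\lambda$ is $r$, and $1/\lambda\le w/r$. The function $z/(1-e^{-\lambda z})$ is increasing and is at most $m+1/\lambda$ at $z=m$. Therefore

$$z^2e^{\lambda z}\le(m+1/\lambda)\,z(e^{\lambda z}-1)\qquad(z\le m).$$

Since $\mathbb EY_i=0$, this gives $\mathbb E_\lambda Y_i^2\le(m+1/\lambda)\mathbb E_\lambda Y_i$. Hence

$$\operatorname{Var}_\lambda W\le(m+w/r)w\le\varepsilon(\varepsilon w+\varepsilon^{-2}m)^2.$$

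By Chebyshev's inequality, the event $E$ in the statement has $\mathbb P_\lambda(E)\ge1-\varepsilon$. The entropy inequality $\mathbb P_\lambda(E)\log(1/\mathbb P(E))\le r+\log2$ finishes the proof. ∎

**Lemma A.3 (Comparison with Bennett's Function).** *There are $\eta\in(0,1)$ and $A$, depending only on $\alpha$ and $\varepsilon$, with the following properties.*

*(a) Some $Y\in\mathcal P(\sigma,K)$ with $|Y|\le Ab$ satisfies $\Lambda_Y(\lambda)\ge(1-\varepsilon)G(\lambda)$ for all $\lambda\ge0$ with $G(\lambda)\le\eta$.*

*(b) For $\lambda\ge0$ and $X\in\mathcal P(\sigma,K)$, we have $\mathbb E[\phi(\lambda X/(1+\varepsilon));X\le y]\le G(\lambda)$ in each of two cases:*

- *$\alpha<1$, $0<y<\infty$ and $\lambda y\le\eta(y/K)^\alpha$;*
- *$\alpha\ge1$, $y=\infty$ and $G(\lambda)\le\eta$.*

*Proof.* Take $K=1$. We choose $\ell_0$ large and then $\eta$ small. If $\ell\le\ell_0$ and $G(\lambda)\le\eta$, then $\lambda^2\le2\eta e^{\ell_0}$, so $\lambda$ is as small as we wish.

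(a) It suffices to prove $\Lambda_Y''\ge(1-\varepsilon)G''$ on the interval where $G\le\eta$. Note that $G''(\lambda)=\sigma^2e^{\lambda b}$.

If $\ell>\ell_0$, put $\pi=\sigma^2/b^2$ and $Y=b(Z-\pi)$, where $Z$ is Bernoulli$(\pi)$. Then $\mathbb EY^2\le\sigma^2$, and for large $\ell_0$,

$$\mathbb Ee^{|Y|^\alpha}\le\pi e^\ell+e^{(b\pi)^\alpha}=(1+e\sigma^2)/b^2+e^{(\sigma^2/b)^\alpha}\le2.$$

Direct differentiation gives $\Lambda_Y''/G''\ge(1-\pi)/(1+\pi e^{\lambda b})^2$. The quantity $\pi e^{\lambda b}\le2G(\lambda)+4\pi$ is small, as required.

If $\ell\le\ell_0$, fix a bounded symmetric $\xi\in\mathcal P(\infty,1)$ with $\mathbb E\xi^2\ge(1-\varepsilon/2)\kappa_\alpha$. One is obtained from a near-maximizer of the variance by truncating and attaching a random sign. Put $Y=\sigma\xi/\sqrt{\kappa_\alpha}$. Then $\Lambda_Y''(\lambda)\ge e^{-2\lambda\|\xi\|_\infty}(1-\varepsilon/2)\sigma^2$. This suffices because $\lambda$ is small and $b\le\ell_0^{1/\alpha}$.

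(b) The function $\rho(z)=\phi(z)/z^2=\int_0^1(1-s)e^{sz}ds$ is increasing, and $\rho(z+w)\le e^w\rho(z)$ for $w\ge0$. Put $\lambda'=\lambda/(1+\varepsilon)$ and split the expectation at $(1+\varepsilon)b$. Using $\sigma^2\ge e^{-b^\alpha}$, we obtain

$$\mathbb E[\phi(\lambda'X);X\le y]\le\lambda'^2\rho(\lambda b)\sigma^2(1+\Delta),\qquad\Delta=2\sup_{(1+\varepsilon)b\le u\le y}u^2e^{b^\alpha-u^\alpha}\big(e^{\lambda'(u-b)}-1\big),$$

where an empty supremum is $0$. Since $G(\lambda)=\lambda^2\rho(\lambda b)\sigma^2$, it suffices to show $\Delta\le\varepsilon$. On the range of the supremum, $u^\alpha-b^\alpha\ge cu^\alpha$ with $c=1-(1+\varepsilon)^{-\alpha}$.

If $\lambda u\le\delta u^\alpha$ on this range, then $\Delta\le2\sup_{u>0}u^2e^{-cu^\alpha}(e^{\delta u^\alpha}-1)$, which tends to $0$ with $\delta$. This settles $\alpha<1$, with $\delta=\eta$. It also settles $\alpha\ge1$ with $\ell\le\ell_0$, taking $\delta=\lambda$.

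Finally, let $\alpha\ge1$ and $\ell>\ell_0$. From $\phi(\lambda b)\le\ell^{2/\alpha}e^\ell$ we get $\lambda b\le(1+\varepsilon/2)\ell$, so $\lambda'\le(1-\varepsilon/4)b^{\alpha-1}$. Since $b^{\alpha-1}(u-b)\le u^\alpha-b^\alpha$, we have $\Delta\le2\sup_{u\ge b}u^2e^{-c\varepsilon u^\alpha/4}\le\varepsilon$ for large $\ell_0$. ∎

**Lemma A.4 (Near-Extremal Laws Bounded Above).** *Let $\alpha\ge1$. Then $L^\dagger(s)\le K(s+\log2)^{1/\alpha}$. For every $A_1\ge1$ there is $A=A(\alpha,\varepsilon,A_1)$ such that, for each $0\le s\le A_1\ell$, some $Y\in\mathcal P(\sigma,K)$ with $Y\le Ab$ satisfies $\Lambda_Y^\dagger(s)\ge(1-2\varepsilon)L^\dagger(s)$.*

*Proof.* Take $K=1$. For the first claim, use $L(\lambda)\le\log2+\sup_z(\lambda z-|z|^\alpha)$ at $\lambda=\alpha u^{\alpha-1}$, where $u=(s+\log2)^{1/\alpha}$.

Let $y=Ab$. Let $M$ be the set of laws in $\mathcal P(\sigma,1)$ supported on $(-\infty,y]$, and put $L_y=\sup_{Y\in M}\Lambda_Y$. The set $M$ is convex. It is weakly compact, because the variance bound gives tightness and uniform integrability. The function $as+a\Lambda_Y(1/a)$ is concave and continuous in the law of $Y$, and convex in $a>0$. By the minimax theorem, $L_y^\dagger(s)=\max_{Y\in M}\Lambda_Y^\dagger(s)$. It remains to show

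$$(s+L_y(\lambda))/\lambda\ge(1-2\varepsilon)L^\dagger(s)\qquad\text{for all }\lambda>0.\tag{A.6}$$

Suppose $\lambda\ge(1+\varepsilon)y^{\alpha-1}$. The law $T(y)$ and (A.2) give $L_y(\lambda)\ge\lambda y-y^\alpha-\log2$. So for large $A$,

$$L_y(\lambda)/\lambda\ge\varepsilon y/2-1\ge(A_1+1)^{1/\alpha}b\ge L^\dagger(s).$$

Otherwise, put $\lambda'=(1-2\varepsilon)\lambda$, so that $\lambda'z\le(1-\varepsilon)z^\alpha$ for $z>y$. Take a nonzero $X\in\mathcal P(\sigma,1)$ and let $\pi=\mathbb E[X;X>y]/\mathbb EX_-\le1$. Form $X'$ by replacing $X$ with $0$ whenever $X>y$, and with independent probability $\pi$ whenever $X<0$. Then $\mathbb EX'=0$ and $|X'|\le|X|$, so $X'\in M$. Also

$$\pi\mathbb EX_-^2\le y\,\mathbb E[X;X>y]+\mathbb E[X^2;X<-y]\le\mathbb E[X^2;|X|>y].$$

Using $\phi(z)\le z^2e^{z_+}/2$ and (A.3), for any given $\delta$ and large $A$,

$$\mathbb E\phi(\lambda'X)-\mathbb E\phi(\lambda'X')=\mathbb E[\phi(\lambda'X);X>y]+\pi\mathbb E[\phi(\lambda'X);X<0]\le\delta\lambda^2\sigma^2 .$$

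The function $F=e^{L_y}-1$ is convex and vanishes at $0$. The law $T(1)$ shows that $F(\lambda)\ge c_\alpha\lambda^2\sigma^2$. With $\delta=2\varepsilon c_\alpha$ we get

$$\mathbb E\phi(\lambda'X)\le(1-2\varepsilon)F(\lambda)+2\varepsilon F(\lambda)=F(\lambda).$$

Thus $L(\lambda')\le L_y(\lambda)$, which gives (A.6). ∎

## Appendix B: Proofs of All Results in Section 3

### B.1 Proof of Theorem 3.1

It suffices to prove (3.1) with $C_\alpha\varepsilon$ in place of $\varepsilon$. By (A.4), the lower bound follows if, for all large $t$, some independent admissible sequence satisfies

$$\mathbb P\big(S_n\ge(1-4\varepsilon)D(t)-Cb_*\big)\ge e^{-(1+3\varepsilon)t}.\tag{B.1}$$

For $\alpha<1$ we write $\bar G=\sum_iG_i$, $x=D(t)$ and $\bar\lambda=t/(\varepsilon x)$. Then $x\ge K_*t^{1/\alpha}$ and $x^2\ge2vt$. Let $\eta$ be as in Lemma A.3.

**Upper bound, $\alpha<1$.** First let $t$ be a large integer with $x\ge Ab_*$, where $A$ is large. Put $y=\gamma x$, where $\gamma^{1-\alpha}=\varepsilon\eta$. Then

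$$\bar\lambda y=\eta\gamma^\alpha t\le\eta(y/K_*)^\alpha.$$

For $0\le\lambda\le\bar\lambda$, define

$$f(z)=\frac{\lambda z}{1+\varepsilon}\mathbf 1\{z\le y\}+(1-\varepsilon)(z/K_*)^\alpha\mathbf 1\{z>y\}.$$

This function charges the small and the large summands to the same exponent. Lemma A.1 applies with $c_i=\lambda/(1+\varepsilon)$ and

$$g_i(z)=\phi(c_iz)\mathbf 1\{z\le y\}+e^{f(z)}\mathbf 1\{z>y\}.$$

By Lemma A.3(b) and (A.3), we may take $m_i=G_i(\lambda)+\sigma_i^2/y^2$. Moreover, $v/y^2\le1/(2\gamma^2t)\le1$. Set

$$W_k=\sum_{i\le k}X_i\mathbf 1\{X_i\le y\},\qquad s_k=(1-\varepsilon)\sum_{i\le k}(X_i/K_*)^\alpha\mathbf 1\{X_i>y\}.$$

Outside an event of probability $e^{1-t}$,

$$\frac{\lambda W_k}{1+\varepsilon}+s_k<t+\bar G(\lambda)\qquad\text{for all }k\le n.\tag{B.2}$$

Let $\lambda_0=0$. For $1\le j\le t$, let $\lambda_j$ be the smaller of $\bar\lambda$ and the minimizer defining $B(j)$. Since $\bar G(\lambda)/\lambda$ increases,

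$$(j+\bar G(\lambda_j))/\lambda_j\le B(j)+\varepsilon x.$$

Outside an event of probability $(t+1)e^{1-t}$, (B.2) holds for every $\lambda_j$. Fix $k$. The choice $j=0$ gives $s_k<t$. The choice $j=\lceil t-s_k\rceil$ then gives $W_k\le(1+\varepsilon)(B(j)+\varepsilon x)$. Subadditivity of $u^\alpha$ gives $S_k-W_k\le K_*(s_k/(1-\varepsilon))^{1/\alpha}$. Since $j+s_k\le t+1$,

$$\max_kS_k\le(1-\varepsilon)^{-1/\alpha}\big(D(t+1)+\varepsilon x\big)\le(1+C_\alpha\varepsilon)D(t).$$

For an arbitrary large $t$, apply this at the smallest integer $t'\ge(1+\varepsilon)t$ with $D(t')\ge Ab_*$. Then $(t'+1)e^{1-t'}<e^{-t}$. By minimality and (A.4), $D(t')\le(1+C_\alpha\varepsilon)\max\{D(t),Ab_*\}$. This proves the upper bound.

**Lower bound, $\alpha<1$.** We may assume $x\ge Ab_*$ with $A$ large, since otherwise the zero sequence satisfies (B.1). Relabel so that $K_1=K_*$. From $t\le(x/K_i)^\alpha=\ell_i(x/b_i)^\alpha$ we get $\bar\lambda b_i\le\delta\ell_i$, where $\delta=A^{\alpha-1}/\varepsilon$. Hence, for large $A$,

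$$G_i(\bar\lambda)\le\delta\,(\sigma_i/K_i)^2e^{\ell_i}\le\delta(1+e\kappa_\alpha)\le\eta .$$

For $i\ge2$, take independent $X_i$ from Lemma A.3(a), and let $W=\sum_{i\ge2}X_i$. Then $\Lambda_W\ge(1-\varepsilon)\bar G-1$ on $(0,\bar\lambda]$. For $0\le r\le t$, it follows that

$$\Lambda_W^\dagger(r+1)\ge(1-\varepsilon)B(r)-2\varepsilon x.\tag{B.3}$$

Indeed, $(r+1+\Lambda_W(\lambda))/\lambda\ge(1-\varepsilon)B(r)$ for $\lambda\le\bar\lambda$. For larger $\lambda$, the left side is at least $\Lambda_W(\bar\lambda)/\bar\lambda\ge(1-\varepsilon)B(r)-(r+1)/\bar\lambda$.

Let $s$ attain the maximum in $D(t)$, and put $u=K_*s^{1/\alpha}$. Independently of $W$, take $X_1\sim T_1(u)$ if $u\ge A_0b_1$, and $X_1=0$ otherwise. By (A.2), $\mathbb P(X_1\ge u-A_0b_*)\ge e^{-s}/2$. Apply Lemma A.2 to $W$ at level $t-s+\varepsilon^{-3}$, and use (B.3) with $r=t-s$. The event in (B.1) then has probability at least

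$$\frac12\exp\Big(-s-\frac{t-s+\varepsilon^{-3}+1}{1-\varepsilon}\Big),$$

which exceeds $e^{-(1+3\varepsilon)t}$ for large $t$.

**Upper bound, $\alpha\ge1$.** Apply Lemma A.1 with $f_i(z)=\lambda z$, $g_i(z)=\phi(\lambda z)$ and $1+m_i=e^{L_i(\lambda)}$, and optimize over $\lambda$.

**Lower bound, $\alpha\ge1$.** We first divide $t$ among the summands, in the spirit of Gluskin and Kwapień (1995). The functions $H_i(a)=aL_i(1/a)$ are convex and nonincreasing. Apply the minimax theorem on the simplex and the product of the intervals where the $H_i$ are finite:

$$\max_{t_i\ge0,\ \sum t_i=t}\ \sum_iL_i^\dagger(t_i)=\inf_{(a_i)}\Big\{t\max_ia_i+\sum_iH_i(a_i)\Big\}=D(t).$$

Fix a maximizer $(t_i)$. Put $A_1=\max\{A_0^\alpha,\varepsilon^{-1}\log4\}$ and $I=\{i:t_i\le A_1\ell_i\}$. Choose independent summands as follows.

For $i\notin I$, take $X_i\sim T_i(u_i)$, where $u_i=K_i(t_i+\log2)^{1/\alpha}\ge L_i^\dagger(t_i)$. By (A.2), $\mathbb P(X_i=u_i)=e^{-t_i}/4\ge e^{-(1+\varepsilon)t_i}$.

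For $i\in I$, take $X_i$ from Lemma A.4 with $s=t_i$. Let $W=\sum_{i\in I}X_i$ and $r=\sum_{i\in I}t_i+\varepsilon^{-3}$. Then

$$\Lambda_W^\dagger(r)\ge\sum_{i\in I}\Lambda_{X_i}^\dagger(t_i)\ge(1-2\varepsilon)\sum_{i\in I}L_i^\dagger(t_i).$$

By Lemma A.2 and independence, $S_n\ge(1-3\varepsilon)D(t)-Cb_*$ with probability at least $\exp(-(t+\varepsilon^{-3}+1)/(1-\varepsilon))$. This gives (B.1) for large $t$. ∎

### B.2 Proofs of Corollaries 3.1 and 3.2

In Corollary 3.1, $b_*$ is a fixed multiple of $K_*$. Hence $b_*t=o(K_*t^{1/\alpha})$ uniformly, and the claim follows from (3.1) and (A.5).

The formula for $B$ in Corollary 3.2 holds because $h$ is the convex conjugate of $\phi$. Now let $\alpha\ge1$ and $t\le\varepsilon\eta n$. The minimizer $\lambda$ defining $B(t)$ satisfies $t=n(\lambda G'(\lambda)-G(\lambda))\ge nG(\lambda)$. Lemma A.3(b) gives $L(\lambda/(1+\varepsilon))\le G(\lambda)$, so $D(t)\le(1+\varepsilon)B(t)$.

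For the converse, let $G(\lambda_1)=\eta$. For $\lambda\le\lambda_1$, Lemma A.3(a) gives $(t+nL(\lambda))/\lambda\ge(1-\varepsilon)B(t)$. For $\lambda>\lambda_1$,

$$\frac{nL(\lambda)}{\lambda}\ge\frac{(1-\varepsilon)n\eta}{\lambda_1}\ge\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{t+nG(\lambda_1)}{\lambda_1}\ge\frac{1-\varepsilon}{1+\varepsilon}B(t).$$

Thus $D(t)\ge(1-2\varepsilon)B(t)$, and Theorem 3.1 applies. ∎

### B.3 Proof of Theorem 3.2

**Upper bound.** We may assume $e^{-t}\le1/3$. The value $x=1.01\,U(t)$ is feasible. Put $\mu=t/(\sqrt6x)$ and $f(z)=\mu z\mathbf 1\{|z|\le x\}$. For $|z|\le x$,

$$\phi(\mu z)\le2(\cosh(\mu z)-1)\le\tfrac13(\cosh(tz/x)-1)\le\frac{a_i(x)}{3p_i(|z|)}.$$

The function $up_i(u)$ is quasi-concave, being the minimum of two such functions. So $up_i(u)\le xp_i(x)$ holds either for all $u\le x$ or for all $u\ge x$. Take $c_i=0$ in the first case and $c_i=\mu$ in the second. In both cases,

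$$e^{f(z)}\le1+c_iz+\frac{\mu xp_i(x)+a_i(x)/3}{p_i(|z|)}.$$

Every $X\in\mathcal P_i$ has $\mathbb E[1/p_i(|X|)]\le3$. So Lemma A.1 applies with $m_i=a_i(x)+3\mu xp_i(x)$, and $\sum_i\log(1+m_i)\le t+\mu x$ by (3.3). Outside an event of probability $e^{-t}$, all truncated partial sums are below $(2\sqrt6+1)x<6U(t)$. Finally, Markov's inequality gives $\sum_i\mathbb P(|X_i|>x)\le2\sum_ip_i(x)\le2e^{-t}$. This last step is also valid under (3.2).

**Lower bound.** For independent symmetric summands, Lévy's inequalities state that

$$\mathbb P(\max\nolimits_kS_k\ge y)\le2\mathbb P(S_n\ge y),\qquad\mathbb P(\max\nolimits_i|X_i|\ge y)\le2\mathbb P(|S_n|\ge y).$$

Let $y=U(t)/9$. If $\sum_ip_i(y)>e^{-t}$, take $X_i\sim T_i(y)$. Then $\mathbb P(S_n\ge y)\ge\frac14(1-\exp(-e^{-t}))\ge e^{-t}/8$.

Otherwise, $x=8y$ satisfies the first condition in (3.3), and so it violates the second. With $\lambda=t/x$, there are $u_i\le x$ such that

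$$\sum_i\log\big(1+p_i(u_i)(\cosh(\lambda u_i)-1)\big)>t.$$

The terms with $u_i>y$ contribute at most $e^{-t}(\cosh t-1)\le t/2$. Set $X_i=0$ for those indices, and take independent $X_i\sim T_i(u_i)$ for the rest. Then $|X_i|\le y$ and $\mathbb Ee^{\lambda S_n}>e^{t/2}$.

Suppose $\mathbb P(S_n\ge y)<e^{-t}/8$. Lévy's inequality, with the summands after $j$ listed first, gives $\mathbb P(\max_{k>j}(S_k-S_j)\ge y)\le e^{-t}/4$ for every $j$. Restart the sum each time it has risen by at least $y$. Each such rise is below $2y$, so independence gives $\mathbb P(S_n\ge2my)\le(e^{-t}/4)^m$ for integers $m\ge0$. As $2\lambda y=t/4$ and $t\ge1$,

$$\mathbb Ee^{\lambda S_n}\le\sum_{m\ge0}e^{(m+1)t/4}(e^{-t}/4)^m=\frac{e^{t/4}}{1-e^{-3t/4}/4}<e^{t/2}.$$

This is a contradiction. ∎

### B.4 Proof of Corollary 3.3

Take $K=1$. Constants here depend only on $\alpha$. Put $\theta=tb^2/v$ and $\omega=\operatorname{arccosh}(1+\theta)$. Then

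$$\sqrt{vt}+\frac{bt}{\log(e+\theta)}\asymp\frac{bt}{\omega},$$

and $\omega\le C\ell$ when $t\le n\ell$. Write $H(x)$ for the second sum in (3.3).

**Upper bound.** The function $(\cosh z-1)/z^2$ increases on $(0,\infty)$, so $H(x)\le v(\cosh t-1)/x^2$. Hence $\sqrt{ve^t}$ is feasible. We now show $U(t)\le CR(t)$.

*Case $t>n\ell$.* Take $x=CR(t)$. Then $x^\alpha\ge2t\ge t+\log n$. Also $(sx)^\alpha\ge ts$ for $1/(4n)\le s\le1$, so $ts-(sx)^\alpha\le t/(4n)$ on $[0,1]$. Thus $H(x)\le n\log2+t/4\le t$, and $x$ is feasible.

*Case $t\le n\ell$ and $w:=\log(b^2/v)\ge t$.* Here $\log(e+\theta)\le2w$ and $w/t\le2e^{(w-t)/2}$. Hence $R(t)\ge bt/(2w)\ge\sqrt{ve^t}/4\ge U(t)/4$.

*Case $t\le n\ell$ and $w<t$.* Now $\log(e+\theta)\le2t$, so $R(t)\ge b/2$. By (A.1), choose $A\ge1$ with $p(u)\le\sigma^2u^{-2}e^{-u^\alpha/2}$ for $u\ge Ab$. Take $x=CR(t)$ and $\lambda=t/x$, with $C$ so large that

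$$x\ge\max\{Ab,\sqrt v\},\qquad x^\alpha\ge2t,\qquad\lambda Ab\le\omega,\qquad\lambda b\le\ell/2.$$

Then $np(x)\le e^{-t}$. The inequality $\lambda u\le u^\alpha/2$ holds at $u=b$ and at $u=x$, and hence between them. So $p(u)(\cosh(\lambda u)-1)\le\sigma^2\lambda^2/2$ on $[Ab,x]$. Using $p(u)\le\sigma^2/u^2$ for smaller $u$, we get

$$H(x)\le\frac{v(\cosh(\lambda Ab)-1)}{(Ab)^2}\le\frac{v\theta}{b^2}=t.$$

**Lower bound.** Let $x<\sqrt{ve^t}$ be feasible. Then $p(x)\le e^{-t}/n<\sigma^2/x^2$, so $p(x)=e^{-x^\alpha}$. It follows that $x^\alpha\ge t\ge1$ and $e^{x^\alpha}\ge\sigma^{-2}$, and therefore $x^\alpha\ge\ell/2$. Feasibility also gives

$$p(u)(\cosh(tu/x)-1)\le e^{t/n}-1\qquad(u\le x).\tag{B.4}$$

If $t\le n\ell$, take $u=2^{-1/\alpha}b$, for which $p(u)\ge c\sigma^2/b^2$. We have $e^{t/n}\le e$ when $t\le n$, and $e^{t/n}\le e^\ell\le C\theta$ otherwise. So (B.4) gives $\cosh(tu/x)-1\le C\theta(1+\theta)$. Hence $x\ge cbt/\omega$, and together with $x\ge t^{1/\alpha}$ this gives $x\ge cR(t)$.

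If $t>n\ell$ and $\alpha\le1$, then already $x\ge R(t)$. If $t>n\ell$ and $\alpha>1$, take $u=(t/n)^{1/\alpha}$, for which $p(u)\ge e^{-3t/n}$. Then (B.4) gives $tu/x\le6t/n$, that is, $x\ge R(t)/6$. ∎

## Appendix C: Proof of the Result in Section 4

Each coordinate of the sum, and its negative, satisfies (3.2).

(a) Let $t=\log(eq)$. The second moment gives $\mathcal E\le\sqrt{vq}$. At $n\ell$, both expressions for $R$ have order $n^{1/\alpha^*}b$. Hence $R(t+s)\le C_\alpha(1+s)^{1/\alpha^*}R(t)$ for $s\ge0$. Theorem 3.2, Corollary 3.3 and a union bound give

$$\mathbb P\Big(\Big\|\sum_iX_i\Big\|_\infty\ge C_\alpha(1+s)^{1/\alpha^*}R(t)\Big)\le6e^{-1-s}.$$

Integration yields $\mathcal E\le C_\alpha R(t)$. Conversely, use $q$ independent copies of the extremal sequence in Theorem 3.2 as coordinates. Their maximum is at least $U(t)/9$ with probability at least $1-e^{-1/(8e)}$. Now apply Corollary 3.3.

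(b) Let $t=\log q$. By Theorem 3.1 and (A.4), the norm exceeds $(1+\varepsilon)(1+s/t)^{1/\alpha^*}D(t)+Cb$ with probability at most $2e^{-s}$. Integration gives $\limsup\mathcal E/D(t)\le1+\varepsilon$.

Conversely, for any $z<Q^{\rm ind}(t-\log t)$, some independent admissible sum is at least $z$ with probability at least $t/q$. The maximum of $q$ independent copies is then at least $z$ with probability at least $1-e^{-t}$. Theorem 3.1 and (A.4) give $\liminf\mathcal E/D(t)\ge1-\varepsilon$. Let $\varepsilon\to0$. ∎

## References

Bong, H. and Kuchibhotla, A. K. (2023). Tight concentration inequality for sub-Weibull random variables with generalized Bernstein Orlicz norms. arXiv:2302.03850.

Brosset, F., Klein, T., Lagnoux, A. and Petit, P. (2020). Large deviations at the transition for sums of Weibull-like random variables. arXiv:2007.08164.

Chang, W. (2026). Worst-case maximal inequalities for heavy-tailed random vectors. arXiv:2607.00261.

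Gluskin, E. D. and Kwapień, S. (1995). Tail and moment estimates for sums of independent random variables with logarithmically concave tails. *Studia Math.* 114, 303–309.

Hitczenko, P. and Montgomery-Smith, S. (2001). Measuring the magnitude of sums of independent random variables. *Ann. Probab.* 29, 447–466.

Koltchinskii, V. (2011). *Oracle Inequalities in Empirical Risk Minimization and Sparse Recovery Problems.* Springer.

Kroshnin, A. and Suvorikova, A. (2024). Bernstein-type and Bennett-type inequalities for unbounded matrix martingales. arXiv:2411.07878.

Kuchibhotla, A. K. and Chakrabortty, A. (2022). Moving beyond sub-Gaussianity in high-dimensional statistics: applications in covariance estimation and linear regression. *Information and Inference* 11. arXiv:1804.02605.

Latała, R. (1997). Estimation of moments of sums of independent real random variables. *Ann. Probab.* 25, 1502–1513.

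Nagaev, A. V. (1969). Integral limit theorems taking large deviations into account when Cramér's condition does not hold, I and II. *Theory Probab. Appl.* 14.

Pinelis, I. (2022). Improved concentration bounds for sums of independent sub-exponential random variables. arXiv:2208.06037.

Shen, Y. and Lv, J. (2026). Sharp concentration inequalities: phase transition and mixing of Orlicz tails with variance. arXiv:2603.25934.

Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* 8, 171–176.

Zhang, H. and Wei, H. (2022). Sharper sub-Weibull concentrations. *Mathematics* 10. arXiv:2102.02450.
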